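\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CW}{\mathcal W}
\newcommand{\CT}{\mathcal T}

\title{Stability of Localized Matrices beyond the Sj\"ostrand Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shin and Sun proved that a matrix in the Sj\"ostrand class on $\R^d$ which has $\ell^p$-stability for one $p\in[1,\infty]$ has it for every $p$. We extend their theorem to every intermediate class $\CA^{1-\theta}\CC^\theta$, $0<\theta\le1$, between the Schur class $\CA$ and the Sj\"ostrand class $\CC$, and at the same time from $\R^d$ to compactly generated groups of polynomial growth and to countable FC-hypercentral groups. No weight is needed, and there is a left inverse in the same class. The statement is false on every other countable group. At the endpoint $\theta=0$ we find the exact amount of decay that is required: stability is independent of $p$ in the Schur class on $\Z^d$ with a nondecreasing radial weight $w$ if and only if $\int^\infty \log w(R)\,(R\log^2R)^{-1}dR=\infty$. These results answer two questions raised by Tessera.
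\end{abstract}

\section{Introduction}

A matrix $A=(a(\lambda,\lambda'))_{\lambda\in\Lambda,\lambda'\in\Lambda'}$ has \emph{$\ell^p$-stability} if, for some $C>0$,
\[
C^{-1}\|c\|_{\ell^p}\le\|Ac\|_{\ell^p}\le C\|c\|_{\ell^p}\quad\text{for all }c\in\ell^p(\Lambda').
\]
For convolution with a summable sequence on $\Z^d$, this means that the Fourier series of the sequence has no zero, and so the exponent $p$ plays no role. Shin and Sun \cite[Theorem 2.1]{SS} showed that translation invariance is not needed. Stability is independent of $p\in[1,\infty]$ for every matrix in the \emph{Sj\"ostrand class} $\CC$, that is, whenever $|a(j,j')|\le h(j'-j)$ with $h\in\ell^1(\Z^d)$. Their theorem also allows relatively-separated index sets in $\R^d$.

They conjectured the same for the \emph{Schur class} $\CA$, which consists of the matrices with
\[
\|A\|_\CA:=\max\Big(\sup_\lambda\sum_{\lambda'}|a(\lambda,\lambda')|,\ \sup_{\lambda'}\sum_\lambda|a(\lambda,\lambda')|\Big)<\infty .
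\]
This is false, by examples of Tessera and of Kalton \cite{T2,T1}. On the positive side, Tessera \cite{T1} proved independence of $p$ for Schur matrices on doubling metric spaces whose tails decay like a power of the distance to the diagonal. This improves on \cite{ABK}, and it covers polynomially weighted Sj\"ostrand classes on discrete groups of polynomial growth. Later results treat Beurling classes on graphs \cite{SS2} and polynomially weighted envelopes on homogeneous groups \cite[Appendix B]{GRRV}. Tessera left two problems in \cite[Sections 1.3 and 1.4]{T1}. Does the unweighted theorem of Shin and Sun hold on groups of polynomial growth, as he expected? Is logarithmic decay enough for Schur matrices on $\Z$? I have not found an answer to either in the literature.

\bigskip

In Section \ref{group.sec} we enlarge both the class of matrices and the class of groups. A group is \emph{ICC} if all its conjugacy classes other than $\{e\}$ are infinite. It is \emph{FC-hypercentral} if it has no nontrivial ICC quotient. For finitely generated groups, the latter property is equivalent to polynomial growth.

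\begin{theorem}\label{intro1.thm}
Let $G$ be a countable group and $0<\theta\le1$. Consider the matrices $A=(a(x,y))_{x,y\in G}$ such that
\begin{equation}\label{intro.eq}
|a(x,y)|\le b(x,y)^{1-\theta}\,h(x^{-1}y)^\theta
\end{equation}
for some nonnegative $(b(x,y))\in\CA$ and some nonnegative $h\in\ell^1(G)$. Stability is independent of $p\in[1,\infty]$ for all these matrices if and only if $G$ is FC-hypercentral.
\end{theorem}

The theorem of Shin and Sun on $\Z^d$ is the case $\theta=1$, and their conjecture is the excluded case $\theta=0$. Theorem \ref{intro1.thm} goes beyond the results above already on $\Z$. For instance, the matrix whose only nonzero entries are $a(4^k,4^k+2^k)=1/k$, $k\ge1$, satisfies \eqref{intro.eq} with $\theta=1/2$. It is not in $\CC$, and its tails decay only logarithmically.

The closest earlier results on groups concern two-sided inverses. Fendler, Gr\"ochenig and Leinert \cite{FGL} proved Wiener's lemma for $\CC$ on amenable, rigidly symmetric discrete groups. Omland \cite{O} recently showed that $\ell^1(G)$ is hermitian exactly when $G$ is FC-hypercentral. The ``only if'' part of Theorem \ref{intro1.thm} can be deduced from his theorem, although we give a direct example. The new part is the ``if'' part.

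\bigskip

In Section \ref{schur.sec} we turn to the endpoint $\theta=0$.

\begin{theorem}\label{intro2.thm}
Let $w:[0,\infty)\to[1,\infty)$ be nondecreasing. Consider the matrices $A=(a(j,j'))_{j,j'\in\Z^d}$ such that $\big(w(|j-j'|)a(j,j')\big)\in\CA$. Stability is independent of $p\in[1,\infty]$ for all these matrices if and only if
\begin{equation}\label{div.eq}
\int_e^\infty\frac{\log w(R)}{R\log^2R}\,dR=\infty .
\end{equation}
\end{theorem}

Thus no power of $\log R$ is enough, which answers Tessera's second question in the negative. But polynomial decay is not necessary either. A weight equal to $R^{1/(\log\log R)^s}$ for large $R$ is enough exactly when $s\le1$.

The examples that prove the ``only if'' parts of both theorems are given in Section \ref{tree.sec}.

\bigskip

We use the following notation. The Haar measure of a set $E$ is $|E|$, and its characteristic function is $\chi_E$. We write $|A|$ for the matrix of absolute values of the entries of $A$, and inequalities between matrices are entrywise. The conjugate exponent of $r$ is $r'$. We use freely that the norm of a matrix on any $\ell^p$ is at most its Schur norm. The letter $C$ denotes constants that may change from line to line.

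\section{$\ell^p$-stability for localized matrices on groups}\label{group.sec}

The main result of this section is Theorem \ref{group.thm}, which contains \cite[Theorem 2.1]{SS} and the ``if'' part of Theorem \ref{intro1.thm}. Throughout the section, $G$ is one of the following:
\begin{itemize}
\item[(a)] a countable discrete FC-hypercentral group;
\item[(b)] a second countable, compactly generated, locally compact group of polynomial growth.
\end{itemize}
Polynomial growth means that $|S^n|$ is bounded by a polynomial in $n$ for each compact set $S$.

Fix an open, symmetric, relatively compact neighborhood $U$ of $e$, with $U=\{e\}$ in case (a). A set $\Lambda\subset G$ is \emph{relatively-separated} if $R(\Lambda):=\sup_x\sum_{\lambda\in\Lambda}\chi_{\lambda U}(x)<\infty$. The two-sided Wiener amalgam class $\CW_1$ consists of the functions $h\ge0$ on $G$ with
\[
\|h\|_{\CW_1}:=\int_Gh^\#(x)\,dx<\infty,\qquad h^\#(x):=\sup_{u,v\in U}h(uxv).
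\]
It does not depend on $U$. For relatively-separated sets $\Lambda,\Lambda'$ and $0<\theta\le1$, let $\CC_\theta(\Lambda,\Lambda')$ be the class of matrices with
\begin{equation}\label{class.eq}
|a(\lambda,\lambda')|\le b(\lambda,\lambda')^{1-\theta}\,h(\lambda^{-1}\lambda')^\theta,\qquad\lambda\in\Lambda,\ \lambda'\in\Lambda',
\end{equation}
for some nonnegative $B=(b(\lambda,\lambda'))\in\CA$ and some $h\in\CW_1$. For $\theta=1$ the first factor is omitted. This is a Calder\'on product \cite{Cal}, and $\CC_1$ is the Sj\"ostrand class.

\begin{theorem}\label{group.thm}
Let $G$ be as in {\rm(a)} or {\rm(b)}, let $\Lambda,\Lambda'\subset G$ be relatively-separated, and let $A\in\CC_\theta(\Lambda,\Lambda')$ with $0<\theta\le1$. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ has $\ell^p$-stability for some $1\le p\le\infty$.
\item[(ii)] $A$ has $\ell^q$-stability for all $1\le q\le\infty$.
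\item[(iii)] $A$ has a left inverse in $\CC_\theta(\Lambda',\Lambda)$.
\end{itemize}
\end{theorem}

For $1\le r\le\infty$ and a positive function $u$ on $\Z^d$, the \emph{Gr\"ochenig--Schur class} $\mathcal S_{r,u}$ consists of the matrices for which the rows and columns of $(u(j'-j)a(j,j'))$ are bounded in $\ell^r$; see \cite{Sun}. Testing with convolution matrices shows that $\mathcal S_{r,u}\subset\CA$ forces $1/u\in\ell^{r'}$. Conversely, suppose that $1/u\in\ell^{r'}$ and $r>1$. Then $\mathcal S_{r,u}\subset\CC_{1/r'}$, with $h$ a multiple of $u^{-r'}$ and, if $r<\infty$, with $b=|ua|^r$. We obtain the following.

\begin{corollary}
Let $1<r\le\infty$. If $\mathcal S_{r,u}$ is contained in the Schur class, then stability is independent of $p\in[1,\infty]$ for every matrix in $\mathcal S_{r,u}$.
\end{corollary}

\bigskip

The proof of Theorem \ref{group.thm} uses Sj\"ostrand's commutator technique \cite{Sj}, as does \cite{SS}, and it moves the exponent in small steps, as in \cite{ABK,T1}. The block estimate of \cite{SS} does not carry over, because a right translate of a ball need not be covered by boundedly many left translates of that ball. We therefore change the exponent along one normal subgroup at a time. Induction along a normal series is familiar from the work of Ludwig \cite{Lud} on symmetric group algebras, and it is made transfinite in \cite{O}.

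Call a pair $N\subset M$ of closed normal subgroups of $G$ \emph{admissible} if $M/N$ is compactly generated and each of its elements has a relatively compact conjugacy class in $G/N$. We use four known facts.
\begin{itemize}
\item[(F1)] In case (a), every finitely generated subgroup of $G$ is virtually nilpotent \cite{McL}. Hence $G$ has polynomial growth, and every subgroup of a finitely generated subgroup is finitely generated.
\item[(F2)] In case (b), there is a finite series $G=G_0\supset\dots\supset G_k=\{e\}$ of closed normal subgroups in which consecutive terms form admissible pairs \cite{Los}. (For $\R^d$ and for connected nilpotent Lie groups, the upper central series will do.)
\item[(F3)] Polynomial growth passes to closed subgroups and quotients, and it implies unimodularity \cite{Gui}. Consequently, conjugation preserves the Haar measures of closed normal subgroups of $G$ and of its quotients.
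\item[(F4)] The map $G\to G/M$ has a Borel section that sends compact sets to relatively compact sets \cite[Lemma 1.1]{Mac}.
\end{itemize}
Haar measures are normalized so that Weil's formula holds. In case (a) they are counting measures.

We record some elementary properties of $\CC_\theta$. Integration over the sets $\lambda U$ and $\lambda'U$ shows that the matrix $(h(\lambda^{-1}\lambda'))$ has Schur norm at most $C\|h\|_{\CW_1}$. In the same way,
\[
\sum_{\mu\in\Lambda}h_1(x^{-1}\mu)h_2(\mu^{-1}y)\le C\,(h_1^\#*h_2^\#)(x^{-1}y).
\]
The function $h_1^\#*h_2^\#$ is in $\CW_1$, since $(f_1*f_2)^\#\le f_1^\#*f_2^\#$. By H\"older's inequality, $\CC_1\subset\CC_\theta\subset\CA$, and the classes $\CC_\theta$ are closed under sums, products and adjoints.

\bigskip

Fix $p,q\in[1,\infty]$. For a closed normal subgroup $N$ and a function $f$ on $G$, set
\[
\|f\|_N=\big\|\,xN\mapsto\|f(x\,\cdot)\|_{L^p(N)}\big\|_{L^q(G/N)} .
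\]
For a sequence $c$ on a relatively-separated set, put
\[
Jc=\sum_\lambda|c(\lambda)|\chi_{\lambda U},\qquad\|c\|_N=\|Jc\|_N.
\]
Then $\|c\|_G$ is equivalent to $\|c\|_{\ell^p}$, and $\|c\|_{\{e\}}$ is equivalent to $\|c\|_{\ell^q}$. We say that $A$ is \emph{$N$-stable} if $\|c\|_N\le C\|Ac\|_N$ for all $c$ with $\|c\|_N<\infty$.

Let $N\subset M$ be admissible. Then $M/N$ is generated by a compact symmetric neighborhood $Q$ of the identity that is invariant under conjugation by $G$. To see this, exhaust $M/N$ by compact sets $K_j$. The sets $\{z:\text{all $G$-conjugates of $z$ lie in }K_j\}$ are compact and invariant, and they cover $M/N$. By Baire's theorem one of them has an interior point, so finitely many of its translates cover any given compact set. Hence the conjugates of a compact symmetric generating neighborhood have a relatively compact union, and we let $Q$ be its closure.

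For $m\in M$, let $|m|$ be the word length of $mN$ with respect to $Q$. For $L\ge1$ put $\omega(m)=e^{-|m|/L}$. This function is invariant under conjugation by $G$, and it is integrable on $M/N$ by (F3). Define
\begin{equation}\label{star.eq}
\|f\|_*=\big\|\,xN\mapsto\|f(x\,\cdot)\,\omega\|_{L^p(M)}\big\|_{L^q(G/N)},\qquad\|c\|_*=\|Jc\|_* .
\end{equation}
When $M=N$, this is the norm $\|\cdot\|_N$. In \eqref{star.eq} one may replace $f(x\,\cdot)$ by $f(\cdot\,x)$, by (F3).

\begin{lemma}\label{bound.lem}
Let $A$ satisfy \eqref{class.eq}, and let $|1/p-1/q|\le\theta$. Then
\[
\big\||A||c|\big\|_*\le C\|B\|_\CA^{1-\theta}\|h\|_{\CW_1}^\theta\|c\|_*,
\]
where $C$ depends only on $|U|$, $R(\Lambda)$ and $R(\Lambda')$. In particular, the same bound holds for every norm $\|\cdot\|_N$.
\end{lemma}

\begin{proof}
Put
\[
\tilde a(x,y)=|U|^{-1}\sum_{\lambda,\lambda'}|a(\lambda,\lambda')|\,\chi_{\lambda U}(x)\chi_{\lambda'U}(y),
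\]
and define $\tilde b$ from $B$ in the same way. Then $J(|A||c|)(x)\le\int\tilde a(x,y)Jc(y)\,dy$. By H\"older's inequality,
\[
\tilde a(x,y)\le C\,\tilde b(x,y)^{1-\theta}h^\#(x^{-1}y)^\theta .
\]
The integral of $\tilde b$ in either variable is at most $C\|B\|_\CA$. Let $T_a,T_b,T_h$ be the integral operators with kernels $\tilde a(x,y)$, $\tilde b(x,y)$ and $h^\#(x^{-1}y)$. We let them act on the first variable of functions $\Phi$ on $G\times(M/N)$.

The sets $\{(mx,mN):m\in M\}$, indexed by $xN\in G/N$, partition $G\times(M/N)$. We call them fibers, and we define
\[
\|\Phi\|_{p,q}=\big\|\,xN\mapsto\|m\mapsto\Phi(mx,mN)\|_{L^p(M)}\big\|_{L^q(G/N)} .
\]
Then $\|f\|_*=\|f\otimes\omega\|_{p,q}$ and $T_a(f\otimes\omega)=(T_af)\otimes\omega$. So it suffices to bound $T_a$ in the norm $\|\cdot\|_{p,q}$.

Right translations in the first variable are isometries for all these mixed norms. By Minkowski's inequality, $T_h$ has norm at most $\|h\|_{\CW_1}$ in each of them. This settles the case $\theta=1$. By Weil's formula, $\|\cdot\|_{s,s}$ is the norm of $L^s(G\times(M/N))$, so $T_b$ has norm at most $C\|B\|_\CA$ there.

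Let $\theta<1$. Define $s$ by $(1-\theta)/s=\min(1/p,1/q,1-\theta)$. Since $|1/p-1/q|\le\theta$, there are $p_1,q_1\in[1,\infty]$ with
\[
\frac1p=\frac{1-\theta}s+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}s+\frac\theta{q_1}.
\]
Let $\Phi\ge0$ and $\|\Phi\|_{p,q}=1$. Write $\Phi=\Phi'\Phi''$ almost everywhere, where $\Phi'$ is constant on each fiber and equal to the $L^p$-norm of $\Phi$ there, and $\Phi''$ has $L^p$-norm at most one on each fiber. With the convention $\infty/\infty=1$, put
\[
\Phi_0=(\Phi')^{q/s}(\Phi'')^{p/s},\qquad\Phi_1=(\Phi')^{q/q_1}(\Phi'')^{p/p_1}.
\]
Then $\Phi=\Phi_0^{1-\theta}\Phi_1^\theta$, $\|\Phi_0\|_{s,s}\le1$ and $\|\Phi_1\|_{p_1,q_1}\le1$. H\"older's inequality gives $T_a\Phi\le C(T_b\Phi_0)^{1-\theta}(T_h\Phi_1)^\theta$, and then
\[
\|T_a\Phi\|_{p,q}\le C\|T_b\Phi_0\|_{s,s}^{1-\theta}\|T_h\Phi_1\|_{p_1,q_1}^\theta\le C\|B\|_\CA^{1-\theta}\|h\|_{\CW_1}^\theta .\qedhere
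\]
\end{proof}

For a compact symmetric set $S_0\ni e$, let $A'$ be the matrix that keeps the entries of $A$ with $\lambda^{-1}\lambda'\in S_0$. By dominated convergence, $\|h\chi_{G\setminus S_0}\|_{\CW_1}\to0$ as $S_0$ increases to $G$. So Lemma \ref{bound.lem} has the following consequence. If $|1/p-1/q|\le\theta$ and $C_0>0$, we can choose $S_0$ so that
\begin{equation}\label{tail.eq}
\|(A-A')c\|\le(8C_0)^{-1}\|c\|\quad\text{for all the norms $\|\cdot\|_N$ and $\|\cdot\|_*$ at once.}
\end{equation}
It is essential that $S_0$ does not depend on $L$.

\begin{lemma}\label{equiv.lem}
Let $N\subset M$ be admissible and let $L$ be fixed. Then $\|c\|_*$ and $\|c\|_N$ are equivalent norms on sequences.
\end{lemma}

\begin{proof}
On $G/N$ put $g(x)=\|Jc(\cdot\,x)\|_{L^p(N)}$ and $F(x)=\|g(x\,\cdot)\omega\|_{L^p(M/N)}$. Then $\|c\|_N$ and $\|c\|_*$ are the $L^q(G/N)$-norms of $g$ and $F$.

Take a compact set $K\subset G$ whose image contains $Q^2$, and finitely many $k_i$ with $UK^{-1}\subset\bigcup_iUk_i^{-1}$. Then $Jc(xu)\le\sum_iJc(xk_i)$ for $u\in K$, and hence
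\begin{equation}\label{local.eq}
g(xz)\le\sum_ig(xk_i),\qquad x\in G/N,\ z\in Q^2 .
\end{equation}
In particular $g(x)\le\sum_ig(xzk_i)$ for $z\in Q$. Taking the $L^p(Q)$-norm in $z$, and using invariance under conjugation, we get $g(x)\le C\sum_iF(xk_i)$.

Next take a maximal family of disjoint sets $z_jQ$ in $M/N$. The sets $z_jQ^2$ cover $M/N$, and $\sum_j\omega(z_j)\le C\int_{M/N}\omega<\infty$. By \eqref{local.eq},
\[
F(x)\le C\sum_{i,j}\omega(z_j)\,g(xz_jk_i).
\]
The lemma follows, because the norm of $L^q(G/N)$ is right-invariant.
\end{proof}

\begin{lemma}\label{step.lem}
Let $A\in\CC_\theta(\Lambda,\Lambda')$, let $|1/p-1/q|\le\theta$, and let $N\subset M$ be admissible. If $A$ is $M$-stable, then $A$ is $N$-stable.
\end{lemma}

\begin{proof}
Let $\|c\|_M\le C_0\|Ac\|_M$, and choose $S_0$ as in \eqref{tail.eq}. Then
\begin{equation}\label{Mstable.eq}
\|c\|_M\le2C_0\|A'c\|_M\quad\text{whenever }\|c\|_M<\infty .
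\end{equation}
Let $C_1$ be the bound given by Lemma \ref{bound.lem} for $|A|$. It also applies to $|A'|$. Take a compact symmetric set $S\supset US_0$, and let $\bar S$ be its image in $G/M$.

\emph{The cut-off functions.} For $t\in G/M$ put $|t|_S=\inf\{k\ge0:t\in\bar S^k\}$, with $\inf\emptyset=\infty$. For an even integer $n$ define
\[
\phi(t)=\max(1-|t|_S/n,0),\qquad\eta=\frac2n\chi_{\bar S^n}.
\]
We have $\phi\ge1/2$ on $\bar S^{n/2}$. By polynomial growth, $|\bar S^n|/|\bar S^{n/2}|$ is bounded along a sequence of powers of two. So we can fix $n$ such that
\begin{equation}\label{tau.eq}
\tau:=\frac{\|\eta\|_{L^q(G/M)}}{\|\phi\|_{L^q(G/M)}}\le\frac1{2(6C_0C_1+1)} .
\end{equation}
Let $\sigma$ be a section as in (F4). The elements $\sigma(ts)^{-1}\sigma(t)s$, with $t\in\bar S^n$ and $s\in S$, form a relatively compact subset of $M$. So their lengths are bounded by some $r<\infty$. Fix $L$ with $e^{r/L}-1\le1/n$. For $x=\sigma(t)m$, where $t\in G/M$ and $m\in M$, define
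\[
\Psi(x)=\phi(t)\omega(m),\qquad\Theta(x)=\eta(t)\omega(m).
\]
We claim that
\begin{equation}\label{osc.eq}
|\Psi(xs)-\Psi(x)|\le\Theta(x),\qquad x\in G,\ s\in S.
\end{equation}
If $t\notin\bar S^n$, then $\Psi(x)=\Psi(xs)=0$. Otherwise $xs=\sigma(ts)m'$, where
\[
m'=\big(\sigma(ts)^{-1}\sigma(t)s\big)\,(s^{-1}ms).
\]
Since length is invariant under conjugation, $\big||m'|-|m|\big|\le r$. Thus $|\omega(m')-\omega(m)|\le\omega(m)/n$. Also $|\phi(ts)-\phi(t)|\le1/n$, and \eqref{osc.eq} follows.

Put $\Psi_y=\Psi(y^{-1}\cdot)$ and $\Theta_y=\Theta(y^{-1}\cdot)$. For a function $f$, let $F(x)=\|f(x\,\cdot)\omega\|_{L^p(M)}$, which is a function on $G/N$. Parametrizing the cosets of $M$ as $y\sigma(t)M$, we find
\[
\|\Psi_yf\|_M=\|t\mapsto\phi(t)F(y\sigma(t))\|_{L^q(G/M)} .
\]
By Fubini's theorem and right invariance,
\begin{equation}\label{avg.eq}
\big\|\,yN\mapsto\|\Psi_yf\|_M\big\|_{L^q(G/N)}=\|\phi\|_{L^q(G/M)}\|f\|_* .
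\end{equation}
The same identity holds with $\Theta,\eta$ in place of $\Psi,\phi$.

\emph{The commutator estimate.} By \eqref{osc.eq}, every sequence $c$ satisfies
\begin{equation}\label{J.eq}
|J(\Psi_yc)-\Psi_yJc|\le\Theta_yJc .
\end{equation}
Moreover,
\[
|A'(\Psi_yc)-\Psi_yA'c|\le|A'|(\vartheta_y|c|),\quad\text{where}\quad\vartheta_y(\lambda')=\sup_{s\in S_0}|\Psi_y(\lambda's)-\Psi_y(\lambda')| .
\]
If $x\in\lambda'U$ and $s\in S_0$, then both $\lambda'$ and $\lambda's$ lie in $xS$. So $\vartheta_y(\lambda')\le2\Theta_y(x)$, and hence $J(\vartheta_yc)\le2\Theta_yJc$.

Let $\|c\|_*<\infty$. By \eqref{avg.eq} and \eqref{J.eq}, $\|\Psi_yc\|_M$ is finite for almost every $yN$. For those $y$, apply \eqref{Mstable.eq} to $\Psi_yc$. With the estimates above, this gives
\[
\|\Psi_yJc\|_M\le2C_0\|\Psi_yJ(A'c)\|_M+2C_0\|\Theta_yJ(A'c)\|_M+(4C_0C_1+1)\|\Theta_yJc\|_M .
\]
Take $L^q(G/N)$-norms, and use \eqref{avg.eq} and $\|A'c\|_*\le C_1\|c\|_*$. We obtain
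\[
\|c\|_*\le2C_0\|A'c\|_*+\tau(6C_0C_1+1)\|c\|_* .
\]
By \eqref{tau.eq}, $\|c\|_*\le4C_0\|A'c\|_*$. By \eqref{tail.eq}, $\|c\|_*\le8C_0\|Ac\|_*$. Lemma \ref{equiv.lem} completes the proof.
\end{proof}

\begin{lemma}\label{all.lem}
Let $A\in\CC_\theta(\Lambda,\Lambda')$ have $\ell^p$-stability, and let $|1/p-1/q|\le\theta$. In case {\rm(a)}, $A$ is $N$-stable for every normal subgroup $N$. In case {\rm(b)}, $A$ is $N$-stable for every term $N$ of any series as in {\rm(F2)}.
\end{lemma}

\begin{proof}
The hypothesis says that $A$ is $G$-stable. So case (b) follows from Lemma \ref{step.lem}.

In case (a), we first show that if $A$ is $M$-stable and $M$ is the union of a chain of normal subgroups, then $A$ is $N$-stable for some member $N$ of the chain. Choose a finite set $S_0$ for which \eqref{tail.eq} and \eqref{Mstable.eq} hold, and let $H$ be the group it generates. By (F1), $H\cap M$ is finitely generated, so it lies in a member $N$ of the chain. Then $HN\cap M=N$.

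It follows that two points of one left coset of $HN$ are congruent modulo $M$ if and only if they are congruent modulo $N$. So $\|\cdot\|_M$ and $\|\cdot\|_N$ agree on sequences supported in such a coset. The matrix $A'$ is block diagonal with respect to these cosets, and $\|\cdot\|_N$ is the $\ell^q$-sum of the norms of the restrictions to them. Hence $\|c\|_N\le2C_0\|A'c\|_N$ whenever $\|c\|_N<\infty$. By \eqref{tail.eq}, $A$ is $N$-stable.

Suppose now that $N$-stability fails for some normal subgroup $N$. By the preceding argument and Zorn's lemma, we may take $N$ maximal with this property. Then $N\ne G$, so $G/N$ has a finite conjugacy class other than the trivial one. This class generates a subgroup $M/N$ for which $N\subset M$ is admissible. By maximality $A$ is $M$-stable, which contradicts Lemma \ref{step.lem}.
\end{proof}

Two more lemmas are needed for the left inverse. The idea of treating all translates of a matrix at once, used in the first of them, corresponds to the description of $\CC$ as $\ell^1(G,\ell^\infty(G))$ in \cite{FGL}.

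\begin{lemma}\label{wiener.lem}
If $E\in\CC_1(\Lambda,\Lambda)$ has an inverse $F$ in the Schur class, then $F\in\CC_1(\Lambda,\Lambda)$.
\end{lemma}

\begin{proof}
Enumerate as $(\mu_i,u_i)$, $i\in\mathcal I\subset\Z$, all pairs that consist of a point of $\Lambda$ and a point of a countable dense subset of $U$. Put $y_i=\mu_iu_i$. The group $G\times\Z$ is again of type (a) or (b), and we give it the neighborhood $U\times\{0\}$. The set $\tilde\Lambda=\bigcup_i(y_i^{-1}\Lambda)\times\{i\}$ is relatively-separated in it. Let $\tilde E$ be the block diagonal matrix on $\tilde\Lambda$ whose blocks are copies of $E$. Then $\tilde E\in\CC_1(\tilde\Lambda,\tilde\Lambda)$, and $\tilde E$ has $\ell^\infty$-stability.

Apply Lemma \ref{all.lem} with $\theta=1$, $p=\infty$, $q=1$ and $N=\{e\}\times\Z$. In case (b) use the series formed by the groups $G_j\times\Z$ and the trivial group. It follows that $\tilde E$ is $N$-stable.

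Let $c$ equal the column $F(\cdot,\mu_i)$ on the $i$th block for $i$ in a finite subset of $\mathcal I$, and let $c$ vanish on the other blocks. Then $\|c\|_N<\infty$. On each of the selected blocks, $\tilde Ec$ is the unit vector at $(u_i^{-1},i)$, so $\|\tilde Ec\|_N\le|U^2|$. Letting the finite subset increase to $\mathcal I$, we conclude that
\[
g(x):=\sup_i\sum_{\lambda\in\Lambda}|F(\lambda,\mu_i)|\,\chi_{y_i^{-1}\lambda U}(x)
\]
is integrable on $G$. Since $U$ is open and the $u_i$ are dense, $g(x)\ge|F(\lambda,\mu)|$ whenever $x\in U\mu^{-1}\lambda U$. So the function $h(k)=\sup\{|F(\lambda,\mu)|:\lambda^{-1}\mu=k\}$, with $\sup\emptyset=0$, satisfies $h^\#(x^{-1})\le g(x)$. Thus $h\in\CW_1$.
\end{proof}

\begin{lemma}\label{neumann.lem}
Let $H\in\CA$ be a Hermitian matrix on a countable set, whose spectrum $\Sigma$ on $\ell^2$ lies in $(0,1]$. Suppose that $H-zI$ has $\ell^1$- and $\ell^\infty$-stability for every $z\notin\Sigma$. Then $\|(I-H)^m\|_\CA<1$ for some $m$.
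\end{lemma}

\begin{proof}
For $z\notin\Sigma$, the operator $H-zI$ on $\ell^1$ is injective with closed range. Its transpose is the entrywise conjugate of $H-\bar zI$, which is injective on $\ell^\infty$. So $H-zI$ is invertible on $\ell^1$. Hence $I-H$ has spectral radius less than one on $\ell^1$. For a Hermitian matrix, the Schur norm equals the operator norm on $\ell^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group.thm}]
Assume (i). Lemma \ref{all.lem} with $N=\{e\}$ gives $\ell^q$-stability whenever $|1/p-1/q|\le\theta$. Finitely many repetitions give (ii). Also (iii) implies (i), because $\CC_\theta\subset\CA$.

Assume (ii), and normalize $A$ to have norm one on $\ell^2$. The matrices $A^*A-zI$ belong to $\CC_\theta$, so the implication already proved allows us to apply Lemma \ref{neumann.lem} to $H=A^*A$. Thus $K=(I-H)^m\in\CC_\theta$ has $\|K\|_\CA<1$ for some $m$. Let $B$ and $h$ be as in \eqref{class.eq} for $K$, and let $K'$ be the truncation of $K$ to a compact set $S_0$. For $\varepsilon>0$ put
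\[
E_0=|K'|+\varepsilon B,\qquad E_1=|K'|+\varepsilon^{1-1/\theta}\big((h\chi_{G\setminus S_0})(\lambda^{-1}\mu)\big)_{\lambda,\mu\in\Lambda'} .
\]
Then $E_1\in\CC_1$. Choosing first $\varepsilon$ small and then $S_0$ large, we make both Schur norms less than one. H\"older's inequality shows that $|K|\le E_0^{1-\theta}E_1^\theta$, with powers and product taken entrywise. It then shows that
\[
|(I-K)^{-1}(\lambda,\mu)|\le\Big(\sum_{n\ge0}E_0^n(\lambda,\mu)\Big)^{1-\theta}\Big(\sum_{n\ge0}E_1^n(\lambda,\mu)\Big)^\theta,
\]
where $E_i^n$ is the $n$th matrix power. The first sum defines a matrix in $\CA$. The second defines $(I-E_1)^{-1}$, which is in $\CC_1$ by Lemma \ref{wiener.lem}. So $(I-K)^{-1}\in\CC_\theta$. Therefore $H^{-1}=(I-K)^{-1}\sum_{j<m}(I-H)^j$ is in $\CC_\theta$, and so is the left inverse $H^{-1}A^*$ of $A$.
\end{proof}

\section{$\ell^p$-stability for matrices in weighted Schur classes}\label{schur.sec}

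The main results of this section are Theorem \ref{schur.thm}, which contains the ``if'' part of Theorem \ref{intro2.thm}, and Corollary \ref{schur.cor}, a Wiener's lemma. No group structure is needed here. Let $(V,\rho)$ be a metric space such that, for some constants $D$ and $d$,
\begin{equation}\label{growth.eq}
\#\{y\in V:\rho(x,y)\le R\}\le D(1+R)^d\quad\text{for all }x\in V,\ R\ge0 .
\end{equation}
The union of two relatively-separated subsets of $\R^d$ is an example. For a matrix $A$ indexed by two subsets of $V$, let $A_R$ be the matrix that keeps the entries with $\rho(\lambda,\lambda')<R$.

\begin{theorem}\label{schur.thm}
Let $V$ satisfy \eqref{growth.eq}, and let $\Lambda,\Lambda'\subset V$. Let $w\ge1$ be nondecreasing and satisfy \eqref{div.eq}. Suppose that $A=(a(\lambda,\lambda'))_{\lambda\in\Lambda,\lambda'\in\Lambda'}$ belongs to $\CA$ and that
\begin{equation}\label{decay.eq}
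\sup_{R>0}\,w(R)\|A-A_R\|_\CA<\infty .
\end{equation}
If $A$ has $\ell^p$-stability for some $p\in[1,\infty]$, then it has $\ell^q$-stability for every $q\in[1,\infty]$.
\end{theorem}

For doubling spaces and $w(R)=(1+R)^t$ with $t>0$, this is due to Tessera \cite{T1}.

Let $\CA_w$ be the class of matrices with $\|A\|_w:=\|(w(\rho(\lambda,\lambda'))a(\lambda,\lambda'))\|_\CA<\infty$. Every such matrix satisfies \eqref{decay.eq}.

\begin{corollary}\label{schur.cor}
Let $w\ge1$ be nondecreasing, with $w(2R)\le Cw(R)$ for all $R$. If \eqref{div.eq} holds, then every $A\in\CA_w$ with $\ell^p$-stability for some $p$ has a left inverse in $\CA_w$. For $\Lambda=\Lambda'=\Z^d$, the algebra $\CA_w$ is inverse-closed in $\mathcal B(\ell^2)$ if and only if \eqref{div.eq} holds.
\end{corollary}

The earlier Wiener's lemmas for weighted Schur classes that I know of require a weight that grows at least like a positive power of the distance \cite{Bar,GL,Sun,DS}.

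\bigskip

The proofs in \cite{ABK,SS,T1} compare $\ell^p$ with $\ell^q$ on balls of a single radius. We use many radii, and change the exponent by a small amount at each of them. The following lemma provides the norm for one radius.

\begin{lemma}\label{window.lem}
There is $\kappa=\kappa(D,d)>0$ with the following property. Let $N\ge2$, let $p\ne q$ in $[1,\infty]$, and put $\delta=|1/p-1/q|$. Then there are positive functions $\psi_n$, $n\in V$, on $V$ such that
\[
\psi_n(x)\le e^{2\rho(x,y)/N}\psi_n(y)\quad\text{for all }x,y\in V
\]
and, for all $f\in\ell^q(V)$,
\[
N^{-\kappa\delta}\|f\|_{\ell^q}\le[f]:=\big\|(\|\psi_nf\|_{\ell^p})_{n\in V}\big\|_{\ell^q}\le N^{\kappa\delta}\|f\|_{\ell^q}.
\]
\end{lemma}

\begin{proof}
Put
\[
u(n,x)=\frac{e^{-\rho(x,n)/N}}{\sum_{k\in V}e^{-\rho(x,k)/N}},\qquad Z=\sup_{x\in V}\sum_{k\in V}e^{-\rho(x,k)/(2N)} .
\]
By \eqref{growth.eq}, $1\le Z\le CN^d$, so $Z^3\le N^\kappa$ for a suitable $\kappa$. The denominator of $u$ lies between $1$ and $Z$. Hence
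\[
\sum_nu(n,x)=1,\qquad\sum_xu(n,x)\le Z,\qquad\sum_nu(n,x)^{1/2}\le Z .
\]
Jensen's inequality, for the probability vector $u(\cdot,x)$ and the convex function $\xi\mapsto\xi^{-2t}$, gives
\begin{equation}\label{jensen.eq}
\sum_nu(n,x)^{1+t}\ge\Big(\sum_nu(n,x)^{1/2}\Big)^{-2t}\ge Z^{-2t},\qquad t\ge0 .
\end{equation}
Let $s=\min(p,q)$ and $r=\max(p,q)/s$, so that $\delta=1/(sr')$. Put $\psi_n=u(n,\cdot)^{1/s}$ and $g=|f|^s$. The first assertion follows from the triangle inequality for $\rho$.

If $p<q$, then $\|f\|_{\ell^q}^s=\|g\|_{\ell^r}$ and $[f]^s=\|Pg\|_{\ell^r}$, where $Pg(n)=\sum_xu(n,x)g(x)$. Schur's test gives $\|Pg\|_{\ell^r}\le Z^{1/r'}\|g\|_{\ell^r}$. For $r<\infty$, \eqref{jensen.eq} gives
\[
\|Pg\|_{\ell^r}^r\ge\sum_xg(x)^r\sum_nu(n,x)^r\ge Z^{-2(r-1)}\|g\|_{\ell^r}^r .
\]
For $r=\infty$ we use $Pg(x)\ge g(x)/Z$ instead. So $Z^{-2\delta}\|f\|_{\ell^q}\le[f]\le Z^\delta\|f\|_{\ell^q}$.

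If $p>q$, then $[f]^s=\sum_n\|u(n,\cdot)g\|_{\ell^r}\le\|g\|_{\ell^1}=\|f\|_{\ell^q}^s$. The $\ell^{r'}$-norm of $u(n,\cdot)^{1/r'}$ is at most $Z^{1/r'}$. So H\"older's inequality and \eqref{jensen.eq} give
\[
[f]^s\ge Z^{-1/r'}\sum_{n,x}u(n,x)^{1+1/r'}g(x)\ge Z^{-3/r'}\|g\|_{\ell^1}.
\]
Thus $Z^{-3\delta}\|f\|_{\ell^q}\le[f]\le\|f\|_{\ell^q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schur.thm}]
We extend all sequences and matrices by zero to $V$, and we may assume that $q\ne p$.

\emph{The scales.} By \eqref{div.eq}, $w$ is unbounded. For $m\ge1$ put
\[
r_m=\inf\{R\ge e:w(R)\ge e^m\},\qquad R_m=2r_m,\qquad N_m=e^mR_m .
\]
For $R\ge e$ we have $\log w(R)\le1+\#\{m:r_m\le R\}$. So the integral in \eqref{div.eq} is at most $1+\sum_m1/\log r_m$, and this series diverges. Its terms are nonincreasing, so Cauchy's condensation test shows that $\sum_m\min(1/m,1/\log r_m)$ diverges as well. Since $\log N_m\le3\max(m,\log r_m)$,
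\begin{equation}\label{scales.eq}
\sum_m\frac1{\log N_m}=\infty .
\end{equation}

Let $\psi$ be a positive function with $\psi(x)\le e^{2\rho(x,y)/N_m}\psi(y)$ for all $x,y$. If $\rho(x,y)<R_m$, then $|\psi(x)/\psi(y)-1|\le4e^{-m}$. Also $w(R_m)\ge e^m$. By \eqref{decay.eq}, there is a constant $C_1$, independent of $m$ and $\psi$, such that
\begin{equation}\label{conj.eq}
\|A-A_{R_m}\|_\CA\le C_1e^{-m},\qquad\|A-\psi A_{R_m}\psi^{-1}\|_\CA\le C_1e^{-m}.
\end{equation}

\emph{The norms.} Let $\gamma>0$ satisfy $\|Ac\|_{\ell^p}\ge\gamma\|c\|_{\ell^p}$ for all $c\in\ell^p(\Lambda')$. Choose $m_0\ge1$ with $\sum_{m>m_0}2C_1e^{-m/2}<\gamma$. By \eqref{scales.eq}, there are exponents $p=p_{m_0},p_{m_0+1},\dots,p_{m_1}=q$ with
\[
0<\Big|\frac1{p_m}-\frac1{p_{m-1}}\Big|\le\frac1{4\kappa\log N_m},\qquad m_0<m\le m_1 .
\]
Let $\psi_{m,n}$ be the functions of Lemma \ref{window.lem} for $N_m$, $p_{m-1}$ and $p_m$. Define norms on $\ell^{p_m}(V)$ recursively by
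\[
\|f\|_{(m_0)}=\|f\|_{\ell^p},\qquad\|f\|_{(m)}=\big\|(\|\psi_{m,n}f\|_{(m-1)})_{n\in V}\big\|_{\ell^{p_m}} .
\]
By Lemma \ref{window.lem} and induction,
\begin{equation}\label{distort.eq}
e^{-m/4}\|f\|_{\ell^{p_m}}\le\|f\|_{(m)}\le e^{m/4}\|f\|_{\ell^{p_m}} .
\end{equation}
Therefore the two matrices in \eqref{conj.eq} have norm at most $C_1e^{-m/2}$ with respect to both $\|\cdot\|_{(m-1)}$ and $\|\cdot\|_{(m)}$.

\emph{The induction.} Put $\gamma_{m_0}=\gamma$ and $\gamma_m=\gamma_{m-1}-2C_1e^{-m/2}$. All these numbers are positive. We claim that $\|Ac\|_{(m)}\ge\gamma_m\|c\|_{(m)}$ for $c\in\ell^{p_m}(\Lambda')$. This holds for $m=m_0$.

Assume the claim for $m-1$, let $c\in\ell^{p_m}(\Lambda')$, and write $\psi=\psi_{m,n}$. Then $\psi c\in\ell^{p_{m-1}}(\Lambda')$, and
\[
\|\psi A_{R_m}c\|_{(m-1)}=\|(\psi A_{R_m}\psi^{-1})(\psi c)\|_{(m-1)}\ge(\gamma_{m-1}-C_1e^{-m/2})\|\psi c\|_{(m-1)} .
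\]
Taking $\ell^{p_m}$-norms in $n$ gives $\|A_{R_m}c\|_{(m)}\ge(\gamma_{m-1}-C_1e^{-m/2})\|c\|_{(m)}$. Replacing $A_{R_m}$ by $A$ costs another $C_1e^{-m/2}$, which proves the claim. For $m=m_1$, the claim and \eqref{distort.eq} give $\ell^q$-stability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{schur.cor}]
Since $w(s+t)\le C(w(s)+w(t))$, we have
\[
\|XY\|_w\le C\big(\|X\|_w\|Y\|_\CA+\|X\|_\CA\|Y\|_w\big).
\]
So the square matrices in $\CA_w$ form a Banach algebra under an equivalent norm. By Theorem \ref{schur.thm}, $A$ has $\ell^2$-stability, and we normalize it to have norm one on $\ell^2$. The same theorem allows us to apply Lemma \ref{neumann.lem} to $H=A^*A$. Thus $K=I-H$ has spectral radius less than one in $\CA$.

We now use Brandenburg's argument \cite{Bra}. Taking $n$th roots in $\|K^{2n}\|_w\le2C\|K^n\|_w\|K^n\|_\CA$ shows that the spectral radius of $K$ in $\CA_w$ is at most its spectral radius in $\CA$. Hence $H^{-1}=\sum_nK^n\in\CA_w$, and $H^{-1}A^*$ is a left inverse of $A$ in $\CA_w$. This also proves inverse-closedness under \eqref{div.eq}.

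If \eqref{div.eq} fails, Proposition \ref{weight.prop} below gives a matrix in $\CA_w$ that is invertible on $\ell^2$ but lacks $\ell^1$-stability. Its inverse is not even in $\CA$.
\end{proof}

\section{Loss of stability for weighted shifts on a tree}\label{tree.sec}

In this section we prove the ``only if'' parts of Theorems \ref{intro2.thm} and \ref{intro1.thm}.

\begin{proposition}\label{weight.prop}
Let $w\ge1$ be nondecreasing, and suppose that \eqref{div.eq} fails. Then some matrix on $\Z^d$ in the class $\CA_w$ is invertible on $\ell^p$ for all $1<p\le\infty$, but does not have $\ell^1$-stability.
\end{proposition}

\begin{proposition}\label{icc.prop}
Let $G$ be a countable group that is not FC-hypercentral. Then some matrix on $G$ satisfying \eqref{intro.eq} with $\theta=1$, and hence with every $\theta\in(0,1]$, is invertible on $\ell^p$ for all $1<p\le\infty$, but does not have $\ell^1$-stability.
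\end{proposition}

Both examples are shifts on the binary tree, like Kalton's example in \cite{T1}. The difference is that the shift is damped on a sparse set of levels, and only these levels need long jumps. A similar dyadic pattern appears in the nonsymmetric group algebra of \cite{FRW}.

Let $\CT$ be the set of finite words in the letters $0$ and $1$, including the empty word, and let $|v|$ be the length of $v$. Let $\CT_j$ be the set of words of length less than $2^j$. For $m\ge1$, let $2^{\nu(m)}$ be the largest power of two that divides $m$.

\begin{lemma}\label{tree.lem}
Let $0<\varepsilon_j\le1$ for $j\ge0$, with $\alpha:=\sum_j2^{-j}\log(1/\varepsilon_j)<\infty$. Put $\beta_m=\varepsilon_{\nu(m)}$, and define a matrix $T$ on $\CT$ by its action on the unit vectors:
\[
Te_v=\beta_{|v|+1}(e_{v0}+e_{v1}).
\]
Then there is $t>0$ such that $I-tT$ is invertible on $\ell^p(\CT)$ for all $p>1$, but does not have $\ell^1$-stability.
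\end{lemma}

\begin{proof}
For fixed $n$, the vectors $T^ne_v$ have disjoint supports. So the norm of $T^n$ on $\ell^p$ is $2^{n/p}\sup_{k\ge0}\beta_{k+1}\cdots\beta_{k+n}$. The spectral radius of $T$ on $\ell^p$ is therefore $2^{1/p}\gamma$, where $\gamma\le1$ does not depend on $p$. At most $n/2^j$ integers $m\le n$ have $\nu(m)=j$. Hence $\beta_1\cdots\beta_n\ge e^{-\alpha n}$, and $\gamma>0$.

Take $t=1/(2\gamma)$. Then $tT$ has spectral radius less than one on $\ell^p$ for $p>1$, and equal to one on $\ell^1$. For $|z|=1$, the diagonal matrix with entries $z^{|v|}$ conjugates $T$ to $zT$. So the spectrum of $tT$ on $\ell^1$ is invariant under rotations, and $1$ is one of its boundary points. A boundary point of the spectrum is an approximate eigenvalue.
\end{proof}

If $\iota$ is an injection of $\CT$ into an index set, we transport $T$ by $\iota$ and extend it by zero. The conclusion of Lemma \ref{tree.lem} remains true. It remains to choose $\iota$ and the numbers $\varepsilon_j$.

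\begin{proof}[Proof of Proposition \ref{weight.prop}]
It suffices to work on a coordinate axis, so let $d=1$. We use the van Emde Boas layout, known from the theory of search trees \cite{BDF}.

Put $n_j=\#\CT_j=2^{2^j}-1$. Each word of $\CT_{j+1}\setminus\CT_j$ is uniquely of the form $uv$ with $|u|=2^j$ and $v\in\CT_j$. Let $[u]\in\{0,\dots,2^{2^j}-1\}$ be the integer with binary expansion $u$. Let $\iota$ map the empty word to $0$, and define recursively
\[
\iota(uv)=(1+[u])n_j+\iota(v).
\]
Since $n_{j+1}=(1+2^{2^j})n_j$, the map $\iota$ is a bijection from $\CT_j$ onto $\{0,\dots,n_j-1\}$ for every $j$.

We claim that
\begin{equation}\label{layout.eq}
\iota(uv)=\iota(u)+\iota(v)\quad\text{if $2^k$ divides $|u|$ and $v\in\CT_k$.}
\end{equation}
This is clear if $u$ is empty. Otherwise write $u=u'u''$ with $|u'|=2^j$ and $|u''|<2^j$. Then $j\ge k$, and $2^k$ divides $|u''|$, so $u''v\in\CT_j$. By induction on $|u|$,
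\[
\iota(uv)=\iota(u')+\iota(u''v)=\iota(u')+\iota(u'')+\iota(v)=\iota(u)+\iota(v).
\]

Consider a word of length $m$ with $\nu(m)=j$, together with its parent. They have the form $uv$ and $uv'$, where $2^{j+1}$ divides $|u|$ and $v,v'\in\CT_{j+1}$. By \eqref{layout.eq}, their images are at distance less than $2^{2^{j+1}}$. Take
\[
\varepsilon_j=1/w\big(2^{2^{j+1}}\big).
\]
Each row of $T$ has at most one nonzero entry and each column has at most two. So the transported matrix satisfies $\|T\|_w\le2$.

Finally, the integral of $(R\log^2R)^{-1}$ over $[2^{2^{j+1}},2^{2^{j+2}}]$ equals $2^{-j}/(4\log2)$, and $\log w\ge\log(1/\varepsilon_j)$ on this interval. Since \eqref{div.eq} fails, $\sum_j2^{-j}\log(1/\varepsilon_j)<\infty$. Lemma \ref{tree.lem} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{icc.prop}]
Let $\Gamma$ be a nontrivial ICC quotient of $G$. We use the following separation property, which underlies \cite{FHTV} and \cite{O}. For finite sets $W,F\subset\Gamma$, there is $s\in\Gamma$ such that $(x,y)\mapsto xsy$ is injective on $W\times W$ and $WsW\cap F=\emptyset$.

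Indeed, suppose that $xsy=x'sy'$ with $(x,y)\ne(x',y')$. Then $x\ne x'$ and $s^{-1}(x'^{-1}x)s=y'y^{-1}$. This confines $s$ to one coset of the centralizer of $x'^{-1}x$, which has infinite index. The condition on $F$ excludes finitely many further points, which are cosets of the trivial subgroup. By Neumann's lemma \cite{Neu}, finitely many cosets of subgroups of infinite index cannot cover a group.

We now choose $s_{j,0},s_{j,1}\in\Gamma$ for $j\ge0$ so that
\[
\iota(v_1\cdots v_m)=s_{\nu(1),v_1}s_{\nu(2),v_2}\cdots s_{\nu(m),v_m}
\]
is injective on $\CT$. Suppose that the elements with first index less than $j$ have been chosen, and that $\iota$ is injective on $\CT_j$. Put $W=\iota(\CT_j)$. Each word of $\CT_{j+1}\setminus\CT_j$ is of the form $u\,i\,v$ with $|u|=2^j-1$, $i\in\{0,1\}$ and $v\in\CT_j$. Since $\nu(2^j+k)=\nu(k)$ for $0<k<2^j$, its image is $\iota(u)s_{j,i}\iota(v)$. Choose $s_{j,0}$ by the separation property with $F=W$, and then $s_{j,1}$ with $F=W\cup Ws_{j,0}W$. This makes $\iota$ injective on $\CT_{j+1}$.

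Lift the elements $s_{j,i}$ to $G$. The same formula then defines an injection of $\CT$ into $G$. Take $\varepsilon_j=2^{-j}$ in Lemma \ref{tree.lem}. The transported matrix $T$ is dominated by $h(x^{-1}y)$, where
\[
h=\sum_{j\ge0}2^{-j}\big(\chi_{\{s_{j,0}^{-1}\}}+\chi_{\{s_{j,1}^{-1}\}}\big)\in\ell^1(G).
\]
So $I-tT$ has the required properties.
\end{proof}

Theorem \ref{intro1.thm} follows from Theorem \ref{group.thm} and Proposition \ref{icc.prop}. Theorem \ref{intro2.thm} follows from Theorem \ref{schur.thm} and Proposition \ref{weight.prop}. The necessity of the condition on the group is proved here only for discrete groups. I do not know whether polynomial growth is necessary in Theorem \ref{group.thm} among all compactly generated locally compact groups.

\begin{thebibliography}{99}
\small
\bibitem{ABK} A. Aldroubi, A. Baskakov and I. Krishtal, Slanted matrices, Banach frames, and sampling, J. Funct. Anal. 255 (2008), 1667--1691.
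\bibitem{Bar} B. A. Barnes, The spectrum of integral operators on Lebesgue spaces, J. Operator Theory 18 (1987), 115--132.
\bibitem{BDF} M. A. Bender, E. D. Demaine and M. Farach-Colton, Cache-oblivious B-trees, SIAM J. Comput. 35 (2005), 341--358.
\bibitem{Bra} L. H. Brandenburg, On identifying the maximal ideals in Banach algebras, J. Math. Anal. Appl. 50 (1975), 489--510.
\bibitem{Cal} A. P. Calder\'on, Intermediate spaces and interpolation, the complex method, Studia Math. 24 (1964), 113--190.
\bibitem{DS} P. A. Dabhi and K. B. Solanki, Inverse-closedness of weighted Schur and BGS type quasi-Banach algebras, arXiv:2509.16641.
\bibitem{FGL} G. Fendler, K. Gr\"ochenig and M. Leinert, Convolution-dominated operators on discrete groups, Integral Equations Operator Theory 61 (2008), 493--509.
\bibitem{FRW} J. B. Fountain, R. W. Ramsay and J. H. Williamson, Functions of measures on compact groups, Proc. Roy. Irish Acad. Sect. A 76 (1976), 235--251.
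\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, Choquet--Deny groups and the infinite conjugacy class property, Ann. of Math. 190 (2019), 307--320.
\bibitem{GL} K. Gr\"ochenig and M. Leinert, Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices, Trans. Amer. Math. Soc. 358 (2006), 2695--2711.
\bibitem{GRRV} K. Gr\"ochenig, J. L. Romero, D. Rottensteiner and J. T. van Velthoven, Balian--Low type theorems on homogeneous groups, Anal. Math. 46 (2020), 483--515.
\bibitem{Gui} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, Bull. Soc. Math. France 101 (1973), 333--379.
\bibitem{Los} V. Losert, On the structure of groups with polynomial growth II, J. London Math. Soc. 63 (2001), 640--654.
\bibitem{Lud} J. Ludwig, A class of symmetric and a class of Wiener group algebras, J. Funct. Anal. 31 (1979), 187--194.
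\bibitem{Mac} G. W. Mackey, Induced representations of locally compact groups I, Ann. of Math. 55 (1952), 101--139.
\bibitem{McL} D. H. McLain, Remarks on the upper central series of a group, Proc. Glasgow Math. Assoc. 3 (1956), 38--44.
\bibitem{Neu} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954), 236--248.
\bibitem{O} T. Omland, Discrete hermitian groups are FC-hypercentral, arXiv:2610.40226.
\bibitem{SS} C. E. Shin and Q. Sun, Stability of localized operators, J. Funct. Anal. 256 (2009), 2417--2439; arXiv:0811.1612.
\bibitem{SS2} C. E. Shin and Q. Sun, Polynomial control on stability, inversion and powers of matrices on simple graphs, J. Funct. Anal. 276 (2019), 148--182.
\bibitem{Sj} J. Sj\"ostrand, Wiener type algebras of pseudodifferential operators, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp. IV, \'Ecole Polytechnique, 1995.
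\bibitem{Sun} Q. Sun, Wiener's lemma for infinite matrices, Trans. Amer. Math. Soc. 359 (2007), 3099--3123.
\bibitem{T1} R. Tessera, Left inverses of matrices with polynomial decay, J. Funct. Anal. 259 (2010), 2793--2813; arXiv:0801.1532.
\bibitem{T2} R. Tessera, The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed, Monatsh. Math. 164 (2011), 115--118.
\end{thebibliography}

\end{document}
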